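\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the mod-$\varphi$ local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the local limit theorem of Delbaen, Kowalski
  and Nikeghbali, in every dimension and under the original hypotheses.
  Their approximation theorem is replaced by two pointwise inequalities
  for a kernel which changes sign. Continuous functions and
  Jordan-measurable sets are treated together, using only Fourier
  inversion and dominated convergence.
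\end{abstract}

\maketitle

\section{Introduction}

In~\cite{DKN}, Delbaen, Kowalski and Nikeghbali defined
\emph{mod-$\varphi$ convergence} for random vectors $X_n$ in $\R^d$.
Roughly speaking, it means that some rescaled vectors $A_n^{-1}X_n$
converge in law to a measure $\mu$, and that their characteristic
functions, suitably truncated, are uniformly integrable. The main result
of that paper~\cite[Th.~4]{DKN} is that
$$
|\det A_n|\,\E[f(X_n)]\rightarrow \frac{d\mu}{dm}(0)\int f\,dm
$$
when $f$ is continuous with compact support, or is the indicator of a
bounded Jordan-measurable set.

The same limit is easy to obtain when $f$ is \emph{band-limited}, that
is, continuous and integrable with compactly supported Fourier transform.
The difficulty is to pass from there to compactly supported $f$, because
a band-limited mollifier always has a tail. We avoid estimating this tail
by giving it a favourable sign. If $K\geq 0$ is a band-limited Schwartz
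function, then $(1-|z|^2/\delta^2)K(z)$ is still band-limited, and it is
non-positive for $|z|\geq\delta$. This leads to the following statement.

\begin{theo}[One-sided smoothing]\label{th-smoothing}
  Let $K$ be a probability density on $\R^d$ with finite second moment,
  let $f\geq 0$ be bounded with compact support, and let $\delta>0$. Put
$$
L(z)=\Bigl(1-\frac{|z|^2}{\delta^2}\Bigr)K(z),\qquad
f_\delta(x)=\inf_{|z|<\delta}f(x+z),\qquad
f^\delta(x)=\sup_{|z|<\delta}f(x+z).
$$
  Then, at every point of $\R^d$,
$$
f_\delta*L\leq f\qquad\text{and}\qquad
\Bigl(\int L\,dm\Bigr)f\leq f^\delta*K.
$$
\end{theo}

The proof takes a few lines (Section~\ref{sec-smoothing}), and no other
approximation is needed for the local limit theorem
(Section~\ref{sec-llt}). Section~\ref{sec-applications} records two
by-products.

Three other ways of leaving the band-limited case are in use. The first
constructs majorants and minorants by estimating errors.
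In~\cite[Th.~3, App.~A]{DKN}, where the result is traced to Bretagnolle
and Dacunha-Castelle~\cite{BDC}, a trigonometric approximation is damped
by a Fej\'er kernel, and the error is bounded on three separate regions.
Sets then require a further approximation. The later proofs of Dal Borgo,
M\'eliot and Nikeghbali~\cite{DMN}, for stable laws on the line, quote
this approximation theorem. B\'enard and Breuillard~\cite[\S 3.4]{BB}
mollify and then add corrections which dominate the tail. So do Colzani,
Gigante and Travaglini~\cite{CGT}, whose bounds for sets are sharper than
ours.

The second way is that of Breiman~\cite[\S 10.2]{Br} (see
also~\cite[\S 3.5]{Du}). It weights the laws by a non-negative
band-limited function, and then appeals to L\'evy's continuity theorem and
to the portmanteau theorem. It is short to write down, because the
approximation arguments take place inside those two theorems. We use
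neither of them.

The third way, due to Stone~\cite{St}, is the closest to ours; a version
with the envelopes $f_\delta$ and $f^\delta$ is in~\cite[\S 5]{GLL}. Our
majorant is essentially Stone's. For the lower bound, however, his method
smooths with the positive kernel $K$. This leaves a tail term, which has
to be controlled by an upper bound uniform over all translates of $f$.
With $L$ in place of $K$, that term does not arise.

The kernel $L$ itself is not new. Functions of this form are used to prove
Ingham-type inequalities~\cite{BKL,Ko} and bounds for sphere
packings~\cite{CE}. Signed kernels also appear in the inequalities of
Bohman and Prawitz for distribution functions on the line
(see~\cite{Pi}). Our contribution is to use the minorant $f_\delta*L$ in
the local limit theorem, which to our knowledge has not been done before.
The computation for band-limited functions is the classical one, as
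in~\cite{DKN}, and we give it in full.

\medskip

\textbf{Notation and preliminaries.} Lebesgue measure on $\R^d$ is $m$,
the Euclidean norm is $|\cdot|$, and $A^*$ is the transpose of $A$. We
write $\hat g(t)=\int e^{it\cdot x}g(x)\,m(dx)$. Fourier inversion is used
in two standard forms. If $g$ is continuous and both $g$ and $\hat g$ are
integrable, then
\begin{equation}\label{eq-inversion}
g(x)=(2\pi)^{-d}\int e^{it\cdot x}\,\hat g(-t)\,m(dt)
\qquad\text{for all }x.
\end{equation}
A probability measure $\mu$ with integrable characteristic function
$\varphi$ has the bounded continuous density
\begin{equation}\label{eq-density}
p(x)=\frac{d\mu}{dm}(x)=(2\pi)^{-d}\int e^{-it\cdot x}\varphi(t)\,m(dt).
\end{equation}

\section{Mod-$\varphi$ convergence}

\subsection{Definition}

Let $\mu$ be a probability measure on $\R^d$ with characteristic function
$\varphi$, and let $X_n$ be random vectors in $\R^d$ with characteristic
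functions $\varphi_n$. The hypotheses of~\cite{DKN} are as follows.

\begin{itemize}
\item \textbf{H1.} We have $\varphi\in L^1(\R^d)$.
\item \textbf{H2.} There are matrices $A_n\in\mathrm{GL}_d(\R)$ such that
  $\Sigma_n=A_n^{-1}\rightarrow 0$ and
  $\varphi_n(\Sigma_n^*s)\rightarrow\varphi(s)$ locally uniformly in $s$.
\item \textbf{H3.} For every $k\geq 0$,
\begin{equation}\label{eq-h3}
\lim_{a\rightarrow+\infty}\ \sup_{n\geq 1}\int_{|s|\geq a}
|\varphi_n(\Sigma_n^*s)|\,\one_{|\Sigma_n^*s|\leq k}\,m(ds)=0.
\end{equation}
\end{itemize}

\begin{defi}[Mod-$\varphi$ convergence]
  The sequence $(X_n)$ \emph{converges mod-$\varphi$} if \textbf{H1},
  \textbf{H2} and \textbf{H3} are satisfied.
\end{defi}

From now on $D_n=|\det A_n|$, and $p$ is the density~\eqref{eq-density}.

\subsection{One-sided smoothing}\label{sec-smoothing}

\begin{proof}[Proof of Theorem~\ref{th-smoothing}]
  The functions $f_\delta$ and $f^\delta$ are non-negative, bounded and
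  compactly supported. They are Borel, since the sets $\{f_\delta<c\}$ and
  $\{f^\delta>c\}$ are unions of open balls. For all $x$ and $z$ we have
$$
f_\delta(x-z)L(z)\leq f(x)K(z),\qquad
f(x)L(z)\leq f^\delta(x-z)K(z).
$$
  Indeed, if $|z|\geq\delta$, the left sides are $\leq 0$ and the right
  sides are $\geq 0$. If $|z|<\delta$, then $0\leq L(z)\leq K(z)$ and
  $f_\delta(x-z)\leq f(x)\leq f^\delta(x-z)$. Now integrate over $z$.
\end{proof}

We apply this with the usual band-limited kernel. Fix a real, even, smooth
function $\psi$ supported in $\{|t|\leq 1/2\}$, normalized by
$\int\hat\psi^2\,dm=1$. Its transform $\hat\psi$ is a real Schwartz
function, and we define $\sigma>0$ by
$\sigma^2=\int|z|^2\hat\psi(z)^2\,m(dz)$. For $k>0$, take
$K(z)=k^d\hat\psi(kz)^2$. This is a probability density, and
\begin{equation}\label{eq-kernel}
\hat K(t)=(2\pi)^d(\psi*\psi)(t/k),\qquad
\hat L=\hat K+\delta^{-2}\Delta\hat K,\qquad
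\int L\,dm=1-\frac{\sigma^2}{k^2\delta^2},
\end{equation}
where $\Delta$ is the Laplacian. Hence $\hat K$ and $\hat L$ vanish for
$|t|>k$. The same holds for the Fourier transforms of the continuous
integrable functions $f_\delta*L$ and $f^\delta*K$, which are therefore
band-limited.

\subsection{Local limit theorem}\label{sec-llt}

\begin{theo}[Local limit theorem for mod-$\varphi$ convergence]
\label{th-llt}
  If $(X_n)$ converges mod-$\varphi$, then
\begin{equation}\label{eq-llt}
|\det A_n|\,\E[f(X_n)]\rightarrow\frac{d\mu}{dm}(0)\int f\,dm
\end{equation}
  for every continuous function $f$ with compact support, and
$$
|\det A_n|\,\Prob[X_n\in B]\rightarrow\frac{d\mu}{dm}(0)\,m(B)
$$
  for every bounded Borel set $B\subset\R^d$ with $m(\partial B)=0$.
\end{theo}

\begin{proof}
  Let first $g$ be band-limited, with $\hat g(t)=0$ for $|t|>k$.
  By~\eqref{eq-inversion}, Fubini's theorem and the substitution
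  $t=\Sigma_n^*s$,
\begin{equation}\label{eq-fourier}
D_n\E[g(X_n)]=(2\pi)^{-d}\int u_n\,dm,\qquad
u_n(s)=\hat g(-\Sigma_n^*s)\,\varphi_n(\Sigma_n^*s).
\end{equation}
  By \textbf{H2}, $u_n\rightarrow\hat g(0)\varphi$ pointwise. Moreover
$$
|u_n(s)|\leq\|g\|_1\,|\varphi_n(\Sigma_n^*s)|\,\one_{|\Sigma_n^*s|\leq k}
\leq\|g\|_1.
$$
  So the integral of $|u_n-\hat g(0)\varphi|$ over $\{|s|<a\}$ tends to
  $0$ for each $a$, by dominated convergence. Its integral over
  $\{|s|\geq a\}$ tends to $0$ as $a\rightarrow+\infty$, uniformly in $n$,
  by \textbf{H1} and \textbf{H3}. Thus $u_n\rightarrow\hat g(0)\varphi$ in
  $L^1$, and~\eqref{eq-density} gives
\begin{equation}\label{eq-band}
D_n\E[g(X_n)]\rightarrow p(0)\int g\,dm.
\end{equation}

  Now let $f\geq 0$ be a bounded Borel function with compact support,
  continuous almost everywhere. For $0<\delta<1$, choose
  $k=\sigma\delta^{-3/2}$ in~\eqref{eq-kernel}, so that
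  $\int L\,dm=1-\delta$. Theorem~\ref{th-smoothing} then reads
\begin{equation}\label{eq-sandwich}
f_\delta*L\ \leq\ f\ \leq\ (1-\delta)^{-1}f^\delta*K.
\end{equation}
  Applying~\eqref{eq-band} to the two outer functions, we obtain
$$
(1-\delta)\,p(0)\int f_\delta\,dm
\leq\liminf_n D_n\E[f(X_n)]
\leq\limsup_n D_n\E[f(X_n)]
\leq\frac{p(0)}{1-\delta}\int f^\delta\,dm.
$$
  As $\delta\rightarrow 0$, both $f_\delta$ and $f^\delta$ tend to $f$ at
  every point of continuity of $f$. They are uniformly bounded and vanish
  outside a fixed ball, so their integrals tend to $\int f\,dm$. This
  proves~\eqref{eq-llt} for such $f$.

  A continuous function with compact support is a linear combination of
  non-negative ones, and $\one_B$ is continuous outside $\partial B$. Both
  assertions follow.
\end{proof}

\begin{rem}
  Only pointwise convergence was used in \textbf{H2}, and the case
  $p(0)=0$ needs no separate treatment.
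\end{rem}

\begin{rem}
  Applied to the positive and negative parts of a real continuous function
  with compact support, \eqref{eq-sandwich} also proves the approximation
  theorem~\cite[Th.~3]{DKN}, with explicit approximants.
\end{rem}

\section{Applications}\label{sec-applications}

The proof of Theorem~\ref{th-llt} is complete. We add two statements which
can be read off from it.

\subsection{Shifts of the mean}

Shifts $y_n$ for which $\Sigma_ny_n$ converges are considered
in~\cite[Prop.~1]{DKN}. In fact the convergence is uniform over all
shifts, as in Stone's theorem for independent summands~\cite{St}.

\begin{prop}[Uniform local limit theorem]
  Suppose that $(X_n)$ converges mod-$\varphi$. If $f$ is a bounded Borel
  function with compact support, continuous almost everywhere, then
$$
\sup_{y\in\R^d}\Bigl|D_n\E[f(X_n-y)]-p(\Sigma_ny)\int f\,dm\Bigr|
\rightarrow 0.
$$
\end{prop}

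\begin{proof}
  Replacing $X_n$ by $X_n-y$ in~\eqref{eq-fourier} multiplies $u_n(s)$ by
  $e^{-is\cdot\Sigma_ny}$. Hence, for band-limited $g$,
$$
\sup_y\Bigl|D_n\E[g(X_n-y)]-p(\Sigma_ny)\int g\,dm\Bigr|
\leq(2\pi)^{-d}\|u_n-\hat g(0)\varphi\|_1\rightarrow 0.
$$
  We may assume $f\geq 0$. Write~\eqref{eq-sandwich} as
  $g_-\leq f\leq g_+$. The upper limit of the supremum in the statement is
  then at most $\|p\|_\infty\int(g_+-g_-)\,dm$, which tends to $0$ with
  $\delta$.
\end{proof}

\subsection{A bounded range of frequencies}

The approximants have a known bandwidth, so they remain useful when
\textbf{H3} is available for only one value of $k$. The constant $\sigma$
of Section~\ref{sec-smoothing} depends only on $d$, once $\psi$ is fixed.

\begin{prop}[Order of magnitude for large balls]
  Assume \textbf{H1}, \textbf{H2} and $p(0)>0$, and suppose
  that~\eqref{eq-h3} holds for some $k>0$. Then for every open ball $B$ of
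  radius $r>\sigma/k$,
$$
0<\liminf_n D_n\Prob[X_n\in B]\leq\limsup_n D_n\Prob[X_n\in B]<+\infty.
$$
\end{prop}

\begin{proof}
  Take $f=\one_B$ and $\sigma/k<\delta<r$. Then $f_\delta$ and $f^\delta$
  are indicators of balls of radii $r-\delta$ and $r+\delta$, and
  $\lambda=\int L\,dm$ is positive by~\eqref{eq-kernel}. The proof
  of~\eqref{eq-band} for $f_\delta*L$ and $f^\delta*K$
  uses~\eqref{eq-h3} only for the given $k$. By
  Theorem~\ref{th-smoothing}, the lower and upper limits therefore lie
  between $\lambda\,p(0)\int f_\delta\,dm$ and
  $\lambda^{-1}p(0)\int f^\delta\,dm$.
\end{proof}

\begin{rem}
  Some restriction on the radius is necessary. Let $X_n=P_n-n$, where
  $P_n$ is a Poisson variable with mean $n$, and let $A_n=\sqrt n$. Then
  \textbf{H1} and \textbf{H2} hold with $\mu$ the standard gaussian law.
  Since $|\varphi_n(t)|\leq\exp(-2nt^2/\pi^2)$ for $|t|\leq\pi$, we also
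  have~\eqref{eq-h3} for $k=\pi$. Yet $X_n$ never lies in the interval
  $(0,1)$.
\end{rem}

\end{document}
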